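\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dr}{\mathtt{d}}
\newcommand{\Id}[1]{\mathbb{I}_{\{#1\}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
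\title[Exponential functionals as Dirichlet means]{Exponential functionals of L\'evy processes as Dirichlet means, and the shape of their densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wiener--Hopf factorization determines the Mellin transform of the exponential functional $\I$ of a L\'evy process, but it does not tell how the derivatives of the density change sign. We prove a second structure theorem which does. Under a monotonicity condition of order $\theta\geq1$ on the L\'evy measure, $\I$ is distributed as the mean of a Dirichlet process of total mass $\theta$. Equivalently, its product with an independent gamma variable of shape $\theta$ is a generalized gamma convolution. For $\theta=1$ the condition is the one under which Patie and Savov obtained their factorization. For processes with one-sided jumps it is necessary and sufficient, once the drift is allowed to vary. As a consequence, for a process with two-sided completely monotone jumps and $n$ exponential moments on the left, the $n$-th derivative of the density changes sign exactly $n$ times. Without the moments it may change sign $2n-1$ times. We also determine when $\I$ is a generalized gamma convolution for all drifts, obtain a Sturm oscillation theorem for generalized Laguerre semigroups, and treat finite horizons. The proof turns the moment recurrences into positive nonlinear eigenvalue problems for the parameter of the Dirichlet process.
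\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a real L\'evy process $\xi$ issued from $0$ and killed at an independent exponential time $\e_q$ of rate $q\geq0$, where $\e_0=\infty$. Its exponent is
\[
\Psi(z)=bz+\frac{\sigma^2}{2}z^2+\int_{\R}\left(e^{zy}-1-zy\Id{|y|<1}\right)\Pi(dy)-q,\qquad z\in i\R .
\]
Except in Theorem \ref{thm:finite}, we assume that $\xi$ drifts to $-\infty$ if $q=0$. The exponential functional
\[
\I_\Psi=\int_0^{\e_q}e^{\xi_t}\,dt
\]
is then finite. Unless $\xi$ is an unkilled pure drift, it has a density, which we call $m_\Psi$. The surveys \cite{BY05,MS} describe its role for self-similar Markov processes, in random media and in finance.

Pardo, Patie and Savov \cite{PPS}, and then Patie and Savov \cite{PS12}, wrote $\I_\Psi$ as a product of two independent exponential functionals of processes with one-sided jumps. Their assumptions are of monotonicity type, for instance that $\Pi$ has a non-increasing density on $(0,\infty)$. Later, the Mellin transform of $\I_\Psi$ was computed for every $\Psi$ in \cite{PS18}, with far-reaching consequences for the smoothness and the asymptotics of $m_\Psi$. Much less is known about the shape of $m_\Psi$. If $\xi$ is unkilled and has no negative jumps, then $\I_\Psi$ is self-decomposable, hence unimodal. For some killed processes the density is non-increasing or completely monotone \cite[Corollary 1.3]{PS12}. Behme and Bondesson \cite{BB} related certain exponential functionals to hyperbolic monotonicity and to generalized gamma convolutions.

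For infinitely divisible laws there is a well developed theory of shape. Yamazato \cite{Y} proved that self-decomposable laws are unimodal. Kwa\'snicki \cite{K} proved that smooth extended generalized gamma convolutions, and so all stable laws, are \emph{bell-shaped}: for every $n$, the $n$-th derivative of the density changes sign exactly $n$ times. Both proofs use an additive decomposition of the law. This is not available here, since $\I_\Psi$ may be bounded and need not be infinitely divisible. Our purpose is to find the structure that replaces it. It turns out to be that of a Dirichlet mean. The assumption of \cite{PS12} is the first of a scale of conditions, and each further step controls one more derivative.

We need two definitions. Let $\HH$ be the open upper half-plane and let $\theta\geq1$. We say that a real random variable $X$ belongs to $\D_\theta$ if
\begin{equation}\label{eq:MK}
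S_X(z):=\E\left[(z-X)^{-\theta}\right]=\exp\left(-\int_\R\log(z-t)\,\tau(dt)\right),\qquad z\in\HH,
\end{equation}
for a positive measure $\tau$ of mass $\theta$ that integrates $\log(1+|t|)$. We call $\tau$ the base of $X$. By the Cifarelli--Regazzini, or Markov--Krein, identity \cite{CR,LR}, \eqref{eq:MK} holds if and only if $X\stackrel d=\int t\,P(dt)$, where $P$ is a Dirichlet process with parameter $\tau$. Let $\G_\theta$ be a standard gamma variable of shape $\theta$, independent of everything else. For $X\geq0$ the base is carried by $[0,\infty)$, and \eqref{eq:MK} reads
\begin{equation}\label{eq:GGC}
\E\left[e^{-\lambda \G_\theta X}\right]=\E\left[(1+\lambda X)^{-\theta}\right]=\exp\left(-\int\log(1+\lambda t)\,\tau(dt)\right),\qquad\lambda>0 .
\end{equation}
Thus $X\in\D_\theta$ if and only if $\G_\theta X$ is a generalized gamma convolution (GGC), see \cite{B92,JRY}. Indeed, the left side of \eqref{eq:GGC} decays no faster than $\lambda^{-\theta}$. So such a GGC has no drift and has Thorin mass at most $\theta$, and the missing mass can be put at $t=0$.

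Next, following Williamson \cite{W}, a function $f:(0,\infty)\to[0,\infty)$ is \emph{$\theta$-monotone} if, for some positive measure $\rho$ and almost all $x$,
\begin{equation}\label{eq:mon}
f(x)=\int_{(x,\infty)}\left(1-\frac xc\right)^{\theta-1}\rho(dc).
\end{equation}
Among functions vanishing at infinity, the $1$-monotone ones are the non-increasing ones and the $2$-monotone ones are the convex ones. The classes decrease with $\theta$, and their intersection consists of the completely monotone functions vanishing at infinity.

Our conditions bear on the relative jumps of $e^\xi$. Let $\nu$ be the image of $\Pi$ under $y\mapsto e^y-1$, to which we add the atom $q\delta_{-1}$, so that killing counts as a negative jump. For $x>0$ put
\[
\overline\nu_+(x)=\nu(x,\infty),\qquad \overline\nu_-(x)=\nu(-\infty,-x).
\]
Note that $\overline\nu_-$ vanishes on $[1,\infty)$. Finally, $\Psi^{(a)}(z)=\Psi(z)-az$ is the exponent of $(\xi_t-at)_{t\geq0}$. Our main result is the following.

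\begin{theorem}\label{thm:main}
Let $\theta\geq1$.
\begin{enumerate}
\item We have $\I_\Psi\in\D_\theta$ under either of the following conditions.
\begin{description}
\item[M${}^\theta_\pm$] The tail $\overline\nu_-$ is $\theta$-monotone, and $\Pi$ has a density $\pi$ on $(0,\infty)$, possibly zero, such that $x\mapsto\pi(\log(1+x))$ is $\theta$-monotone.
\item[M${}^\theta_+$] We have $\overline\nu_-=0$, and $\overline\nu_+$ is $\theta$-monotone.
\end{description}
\item Conversely, if $\I_{\Psi^{(a)}}\in\D_\theta$ for arbitrarily large values of $a$, then $\overline\nu_+$ and $\overline\nu_-$ are both $\theta$-monotone.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}
\begin{enumerate}
\item If one of the tails vanishes, the theorem is a characterization: $\I_{\Psi^{(a)}}\in\D_\theta$ for all $a\geq0$ if and only if the other tail is $\theta$-monotone.
\item Every tail is $1$-monotone. So $\mathbf M^1_\pm$ is exactly the condition $\mathbf{P}+$ of \cite{PS12}, and it allows arbitrary killing and arbitrary negative jumps. In particular $\G_1\I_\Psi$ is a GGC for \emph{every} process without positive jumps. For $\theta>1$, $\theta$-monotone functions are continuous, so that both conditions force $q=0$. By part (2) this restriction is necessary.
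\item For two-sided jumps, the sufficient condition on the positive side is one order stronger than the necessary one. We do not know the exact condition in this case.
\end{enumerate}
\end{remark}

We now draw the consequences for the density. Recall that $\xi$ has completely monotone jumps if $\Pi$ has a density which is a completely monotone function of $|y|$ on each half-line. This class contains the hyperexponential, meromorphic, tempered stable, variance gamma and normal inverse Gaussian processes. We call $\xi$ \emph{exceptional} if it is a compound Poisson process, possibly trivial, plus a strictly negative drift. In all other cases $m_\Psi$ is infinitely differentiable on $(0,\infty)$, see \cite[Theorems 2.3 and 2.4]{PS18}.

\begin{corollary}\label{cor:main}
Let $q=0$ and let $n\geq1$ be an integer.
\begin{enumerate}[(i)]
\item Assume $\mathbf M^{n+1}_\pm$ or $\mathbf M^{n+1}_+$. Then $\I_\Psi$ is unimodal. If $\xi$ is not exceptional, then for each $j\leq n$ the derivative $m^{(j)}_\Psi$ changes sign exactly $j$ times on $(0,\infty)$.
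\item The conclusions of (i) hold whenever $\xi$ has completely monotone jumps and $\E[e^{-u\xi_1}]<\infty$ for $0\leq u<n$.
\item The variable $\I_{\Psi^{(a)}}$ is a GGC for all $a\geq0$ if and only if $\xi$ has no negative jumps and $\overline\nu_+$ is completely monotone. In this case $m_\Psi$ is bell-shaped, unless $\xi$ is exceptional.
\item Assume that $\mathbf M^{n+1}_+$ holds and that $\xi$ is not exceptional. Let $w(x)=m_\Psi(1/x)/(x|\E\xi_1|)$ be the invariant density of the generalized Laguerre semigroup of \cite{PS21} with exponent $u\mapsto\Psi(-u)$. Then the $n$-th co-eigenfunction $\mathcal V_n=(x^nw)^{(n)}/(n!\,w)$ changes sign exactly $n$ times on $\{w>0\}$.
\end{enumerate}
\end{corollary}

Item (iv) is a Sturm oscillation theorem for a family of non-local and non-self-adjoint generators. The moment assumption in (ii) has no counterpart in Kwa\'snicki's theorem. The next result shows that it cannot be dropped, and that it is optimal up to one unit.

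\begin{proposition}\label{prop:sharp}
Let $n\geq2$. Among the unkilled Brownian motions with drift and hyperexponential negative jumps, there is one for which $m^{(n)}_\Psi$ changes sign at least $2n-1$ times. For each $u\in(0,n-1)$ there is also one with $\E[e^{-u\xi_1}]<\infty$ for which $m^{(n)}_\Psi$ changes sign at least $n+1$ times.
\end{proposition}

We leave open whether $n$ can be replaced by $n-1$ in the assumption of Corollary \ref{cor:main} (ii). Our last result concerns deterministic horizons, where we obtain a characterization for two-sided jumps as well.

\begin{theorem}\label{thm:finite}
Let $\xi$ be any unkilled L\'evy process and let $\theta\geq1$. The following are equivalent.
\begin{enumerate}[(a)]
\item On each half-line, $\nu(dx)=k_\pm(|x|)\,dx/|x|$ with $k_\pm$ $\theta$-monotone.
\item $\int e^{\xi_s}\eta(ds)\in\D_\theta$ for every finite measure $\eta$ with compact support in $[0,\infty)$.
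\end{enumerate}
If they hold with $\theta=n+1\geq2$, then $\int_0^te^{\xi_s}ds$ is unimodal for every $t$. Moreover, for $j\leq n$, the $j$-th derivative of its density changes sign at most $j$ times on any interval where the density is of class $C^j$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item We use the fact that $\D_\theta$ is stable under products of independent non-negative variables. This was recently proved by Mergny \cite{M} by means of prestarlike functions, see also \cite{R,RSS}. The analogue for GGC is Bondesson's theorem \cite{B15}. The implication (a)$\Rightarrow$(b) follows quickly from this stability. For related results in Thorin's class, with Brownian multiplicative noise, see Kloster \cite[Section 4]{Kl}.
\item Theorem \ref{thm:main} cannot be obtained by letting the horizon grow in Theorem \ref{thm:finite}. For instance, (a) fails for every non-trivial compound Poisson process. The new step is Propositions \ref{prop:sub} and \ref{prop:pos} below.
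\item For hyperexponential jumps, $\I_\Psi$ is built from independent beta and gamma variables \cite{Ku}. In that special case the ``if'' part of Corollary \ref{cor:main} (iii) also follows from \cite{B15}.
\end{enumerate}
\end{remark}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. The other proofs and some examples are in Section \ref{sec:cor}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We fix $\theta\geq1$. Let $\B$ be an independent beta variable with parameters $(1,\theta-1)$, where $\B=1$ if $\theta=1$. Since $\P(\B>x)=(1-x)^{\theta-1}$ on $(0,1)$, a measure on $(0,\infty)$ has the tail \eqref{eq:mon} if and only if it equals $\int\P(c\B\in\cdot)\,\rho(dc)$. The identity $\B\G_\theta\stackrel d=\G_1$ gives
\begin{equation}\label{eq:beta}
\E\left[(1+x\B)^{-\theta}\right]=\frac1{1+x},\qquad x\geq0 .
\end{equation}
It is also clear from \eqref{eq:mon} that $\theta$-monotonicity is preserved by mixtures, and by replacing $f(x)$ with $f(\alpha+\beta x)$, where $\alpha\geq0$ and $\beta>0$.

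\subsection{Preliminaries on Dirichlet means}

The two results of this subsection are known. We include proofs for the reader's convenience.

\begin{lemma}\label{lem:char}
We have $X\in\D_\theta$ if and only if $S_X$ has no zero and $\Im(S_X'/S_X)\geq0$ on $\HH$. The class $\D_\theta$ is closed under affine maps and under weak convergence.
\end{lemma}

\begin{proof}
If \eqref{eq:MK} holds, then $-S_X'/S_X=\int(z-t)^{-1}\tau(dt)$, which gives necessity. Conversely, by dominated convergence, $(iy)^\theta S_X(iy)\to1$ and $-(iy)^{\theta+1}S_X'(iy)\to\theta$ as $y\to\infty$. By Nevanlinna's theorem, $-S_X'/S_X$ is then the Cauchy transform of a positive measure $\tau$ of mass $\theta$. Integrating, we get
\[
y^\theta|S_X(iy)|=|S_X(i)|\exp\left(\frac12\int\log\frac{y^2(1+t^2)}{y^2+t^2}\,\tau(dt)\right).
\]
Monotone convergence as $y\to\infty$ shows that $\tau$ integrates $\log(1+t^2)$. The two sides of \eqref{eq:MK} now have the same logarithmic derivative and are equivalent at $i\infty$, so they are equal. Stability under affine maps is evident from $X\stackrel d=\int t\,P(dt)$. Weak convergence implies locally uniform convergence of the functions $S_X$, so the last claim follows from Hurwitz's theorem.
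\end{proof}

\begin{proposition}[Mergny \cite{M}]\label{prop:prod}
If $X,Y\in\D_\theta$ are independent and non-negative, then $XY\in\D_\theta$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the set of zero-free analytic functions $g$ on the unit disc with $g(0)=1$ and $\Re(wg'(w)/g(w))>-\theta/2$. It contains every product $\prod(1-\zeta_iw)^{-\alpha_i}$ with $|\zeta_i|\leq1$, $\alpha_i>0$ and $\sum\alpha_i=\theta$. Write $*$ for the Hadamard product of power series. We use Ruscheweyh's theorem on prestarlike functions of order $1-\theta/2$ \cite[Theorems 2.1 and 2.4]{R}, which we state after division by $w$:

\emph{Let $f$ and $H$ be analytic on the unit disc, and suppose that $f*(1-w)^{-\theta}$ and $g$ are in $\mathcal S$. Then $f*g$ has no zero, and $(f*(gH))/(f*g)$ takes its values in the closed convex hull of the range of $H$.}

By discretizing $t$ in $\int t\,P(dt)$ and using Lemma \ref{lem:char}, we may assume that the bases of $X$ and $Y$ are $\sum\beta_j\delta_{x_j}$ and $\sum\alpha_i\delta_{y_i}$, with finitely many terms. Fix $z\in\HH$. Since $y_i\geq0$, there is an open disc $\{|x-x_0|<R\}$ which contains all the $x_j$ and on which $z-xy_i\in\HH$ for all $i$. With $x=x_0+Rw$, put
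\[
g(w)=\prod_i(z-xy_i)^{-\alpha_i},\qquad H(w)=\sum_i\frac{\alpha_i}{z-xy_i},\qquad W=\frac{X-x_0}{R}.
\]
Then $g/g(0)\in\mathcal S$ and $\Im H<0$. Conditioning on $X$ gives $S_{XY}(z)=\E[g(W)]$ and $-S'_{XY}(z)=\E[g(W)H(W)]$.

Choose $r\in(0,1)$ with $|x_j-x_0|\leq rR$ for all $j$, and let $f(w)=\E[(1-wW/r)^{-1}]$. Then
\[
f*(1-w)^{-\theta}=\E\left[(1-wW/r)^{-\theta}\right]=\prod_j\left(1-\frac{x_j-x_0}{rR}\,w\right)^{-\beta_j}\in\mathcal S ,
\]
and $(f*h)(r)=\E[h(W)]$ for every analytic $h$. Ruscheweyh's theorem yields $S_{XY}(z)\neq0$ and $\Im(-S'_{XY}(z)/S_{XY}(z))\leq0$. We conclude by Lemma \ref{lem:char}.
\end{proof}

\subsection{The action of a jump on the base}

For a finite positive measure $\omega$ on $[0,1]$ write $\widehat\omega(z)=\int(1-zt)^{-1}\omega(dt)$, and let $\T$ be the cone of all these functions. A function is in $\T$ if and only if it is analytic on $\C\setminus[1,\infty)$, is non-negative on $(-\infty,1)$ and has non-negative imaginary part on $\HH$, see \cite[Theorem 1]{LP}. A mixture of elements of $\T$ belongs to $\T$ as soon as it is finite at $0$.

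Now let $\omega$ be a probability measure on $[0,1]$. Let $P$ be a Dirichlet process with parameter $\theta\omega$ and let $X_\omega=\int t\,P(dt)$. For $|z|<1$ put
\begin{equation}\label{eq:F}
F(z)=\E\left[(1-zX_\omega)^{-\theta}\right]=\exp\left(-\theta\int\log(1-zt)\,\omega(dt)\right)=\sum_{n\geq0}F_nz^n .
\end{equation}
Here $F_n=\frac{\Gamma(\theta+n)}{\Gamma(\theta)\,n!}\E[X_\omega^n]$ is a polynomial in the moments of $\omega$. Writing $t\omega$ for the measure $t\,\omega(dt)$, we have
\begin{equation}\label{eq:logder}
F'=\theta F\,\widehat{t\omega},\qquad \theta F+zF'=\theta F\,\widehat\omega .
\end{equation}
The following lemma is the reason why $\theta$-monotone tails and $\D_\theta$ go together.

\begin{lemma}\label{lem:jump}
The functions defined for $0<z<1$ by
\begin{align*}
L_c^-(z)&=\frac1z\left(1-\frac{\E\left[F(z(1-c\B))\right]}{F(z)}\right), &&0<c\leq1,\\
L_c^+(z)&=1-\frac{\E\left[(1+c\B)^{-\theta}F\bigl(z/(1+c\B)\bigr)\right]}{F(z)}, &&c>0,
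\end{align*}
extend to elements of $\T$. Moreover $L_c^-(0)\leq c$ and $L^+_c(0)=c/(1+c)$.
\end{lemma}

\begin{proof}
Let $v\geq0$ be a bounded measurable function on $[0,1]$. The Cifarelli--Regazzini identity, applied conditionally on $\B$, and then \eqref{eq:beta}, applied conditionally on $P$, give
\[
\E\exp\left(-\theta\int\log(1+\B v)\,d\omega\right)=\E\left[\Bigl(1+\B\int v\,dP\Bigr)^{-\theta}\right]=\E\left[\frac1{1+\int v\,dP}\right].
\]
We use this with $v(t)=czt/(1-zt)$ and with $v(t)=c/(1-zt)$. In view of \eqref{eq:F}, we obtain
\[
L_c^-(z)=\E\left[\frac1z\left(1-\frac1{1-c+c\widehat P(z)}\right)\right],\qquad L_c^+(z)=\E\left[\frac{c\widehat P(z)}{1+c\widehat P(z)}\right].
\]
It suffices to show that the functions inside the expectations belong to $\T$. Their values at $0$ are $cX_\omega\leq c$ and $c/(1+c)$.

For the second one this is clear, since $w\mapsto cw/(1+cw)$ preserves both $\HH$ and $[0,\infty)$. For the first one, note that $g=1-c+c\widehat P$ equals $\widehat Q$ for the probability measure $Q=(1-c)\delta_0+cP$. For $z\in\HH$, the Cauchy--Schwarz inequality gives
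\[
\Im(zg(z))=\Im z\int\frac{Q(dt)}{|1-zt|^2}\geq|g(z)|^2\Im z ,
\]
and the left side is positive. Hence $g(z)\neq0$, and
\[
\Im\left(\frac1z-\frac1{zg(z)}\right)=-\frac{\Im z}{|z|^2}+\frac{\Im(zg(z))}{|z|^2|g(z)|^2}\geq0 .
\]
On $(-\infty,1)$ we have $g>0$ and $z(g(z)-1)\geq0$. Therefore $(1-1/g)/z\in\T$.
\end{proof}

We also need a nonlinear Perron--Frobenius statement, which follows from a standard use of the Schauder--Tychonoff theorem.

\begin{lemma}\label{lem:fix}
Let $\K$ be a weakly continuous map from the probability measures on $[0,1]$ to the finite positive measures on $[0,1]$. Suppose that $\K\omega\geq\gamma\,t\omega$ for all $\omega$ and some constant $\gamma>0$. Then $\K\omega=\kappa\omega$ for some probability measure $\omega$ and some $\kappa\geq\gamma$.
\end{lemma}

\begin{proof}
For $\epsilon>0$, normalize $\K\omega+\epsilon\delta_1$ to have mass one. This defines a continuous self-map of a compact convex set, which has a fixed point $\omega_\epsilon$. Thus $\kappa_\epsilon\omega_\epsilon=\K\omega_\epsilon+\epsilon\delta_1$, with $\kappa_\epsilon=\K\omega_\epsilon([0,1])+\epsilon$. Comparing the atoms at $1$ gives $\kappa_\epsilon\omega_\epsilon(\{1\})\geq\gamma\omega_\epsilon(\{1\})+\epsilon$, so that $\kappa_\epsilon>\gamma$. Now let $\epsilon\to0$ along a subsequence on which $\omega_\epsilon$ converges.
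\end{proof}

\subsection{The two one-sided factors}

Let $\phi(u)=\phi(0)+\dr u+\int_0^\infty(1-e^{-uy})\mu(dy)$ be a non-zero Bernstein function. Denote by $\I_{-\phi}$ the exponential functional of the negative of the associated, possibly killed, subordinator. Its law is determined by its moments, which are \cite{CPY,BY05}
\begin{equation}\label{eq:msub}
\E\left[\I_{-\phi}^n\right]=\frac{n!}{\phi(1)\cdots\phi(n)} .
\end{equation}

\begin{proposition}\label{prop:sub}
Let $\beta$ be the image of $\mu$ under $y\mapsto1-e^{-y}$, plus $\phi(0)\delta_1$. If the tail of $\beta$ is $\theta$-monotone, then $\I_{-\phi}\in\D_\theta$.
\end{proposition}

\begin{proof}
We may assume that $\dr>0$. Indeed, if $\phi(u)$ is replaced by $\phi(u)+\epsilon u$, the moments \eqref{eq:msub} converge as $\epsilon\to0$, and $\D_\theta$ is closed. By assumption there is a measure $\rho$ on $(0,1]$ with $\int c\,\rho(dc)<\infty$ and
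\[
\phi(n)=\dr n+\int\E\left[1-(1-c\B)^n\right]\rho(dc),\qquad n\geq1 .
\]
Let $\omega$ be a probability measure on $[0,1]$, with $F$ as in \eqref{eq:F}. By Tonelli's theorem and \eqref{eq:logder}, for $0<z<1$,
\begin{equation}\label{eq:Ksub}
\frac1{\theta zF(z)}\sum_{n\geq1}\phi(n)F_nz^n=\dr\,\widehat{t\omega}(z)+\frac1\theta\int L_c^-(z)\,\rho(dc).
\end{equation}
By Lemma \ref{lem:jump}, the right side equals $\widehat{\K\omega}$ for a finite measure $\K\omega\geq\dr\,t\omega$. The left side shows that each moment of $\K\omega$ is a polynomial in the moments of $\omega$. So $\K$ is weakly continuous, and Lemma \ref{lem:fix} provides $\omega$ and $\kappa>0$ with $\K\omega=\kappa\omega$.

For this $\omega$, \eqref{eq:Ksub} and \eqref{eq:logder} give
\[
\sum_{n\geq1}\phi(n)F_nz^n=\kappa z\left(\theta F(z)+zF'(z)\right).
\]
Hence $\phi(n)F_n=\kappa(\theta+n-1)F_{n-1}$, which means that $\phi(n)\E[X_\omega^n]=\kappa n\,\E[X_\omega^{n-1}]$. By \eqref{eq:msub}, $\I_{-\phi}\stackrel d=X_\omega/\kappa$, and this variable is in $\D_\theta$.
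\end{proof}

Suppose now that $\xi$ is unkilled and has no negative jumps, so that $-\infty<\E\xi_1<0$. Then $\Psi(-u)$ is finite and positive for $u>0$. It is known \cite{BY02,CPY,BY05} that
\begin{equation}\label{eq:mpos}
\E\left[\I_\Psi^{-1}\right]=|\E\xi_1|,\qquad \E\left[\I_\Psi^{-u-1}\right]=\frac{\Psi(-u)}{u}\,\E\left[\I_\Psi^{-u}\right],\quad u>0,
\end{equation}
and that the law of $1/\I_\Psi$ is determined by its moments.

\begin{proposition}\label{prop:pos}
Under $\mathbf M^\theta_+$ we have $\I_\Psi\in\D_\theta$.
\end{proposition}

\begin{proof}
Write $\nu=\int\P(c\B\in\cdot)\rho(dc)$. The measure $\rho$ is finite away from $0$, and
\[
\Psi(-u)=|\E\xi_1|u+\frac{\sigma^2}2u^2+\int e_c(u)\,\rho(dc),
\]
where $e_c(u)=\E\left[(1+c\B)^{-u}-1+u\log(1+c\B)\right]\geq0$. As $c\to0$ we have $e_c(u)\sim c^2u^2\E[\B^2]/2$. Remove the Gaussian part, restrict $\rho$ to $[1/N,\infty)$ and give it an additional atom of mass $\sigma^2N^2/\E[\B^2]$ at $1/N$. The new exponents have the same mean and converge to $\Psi$ on $(-\infty,0)$ as $N\to\infty$. By \eqref{eq:mpos} and the method of moments, the exponential functionals converge in law. We may therefore assume that $\rho$ is finite and that, for some $\dr>0$,
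\[
\Psi(-u)=\dr u-\int\E\left[1-(1+c\B)^{-u}\right]\rho(dc).
\]
In this case $\I_\Psi\geq1/\dr$. Put $\gamma=(\dr\theta)^{-1}\int\frac c{1+c}\,\rho(dc)$. By \eqref{eq:beta} we have $\Psi(-\theta)=\dr\theta(1-\gamma)$, so that $\gamma<1$.

Let $\omega$ be a probability measure on $[0,1]$. By Lemma \ref{lem:jump}, $(\dr\theta)^{-1}\int L_c^+\rho(dc)$ equals $\widehat{\mathcal J\omega}$ for a positive measure $\mathcal J\omega$ of mass $\gamma$. Expanding in powers of $z$ and using \eqref{eq:logder}, we find
\begin{equation}\label{eq:Kpos}
\sum_{n\geq0}\Psi(-\theta-n)F_nz^n=\dr\theta F(z)\left(\widehat\omega(z)-\widehat{\mathcal J\omega}(z)\right).
\end{equation}
As before, this shows that the moments of $\mathcal J\omega$ are polynomials in those of $\omega$. We apply Lemma \ref{lem:fix} to
\[
\K\omega=t\omega+\frac{\int t\,\omega(dt)}{1-\gamma}\,\mathcal J\omega
\]
and obtain $\omega$ and $\kappa\geq1$ with $\K\omega=\kappa\omega$. Comparing total masses gives $\kappa=(1-\gamma)^{-1}\int t\,\omega(dt)$, and therefore $\kappa(\omega-\mathcal J\omega)=t\omega$.

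Put $r=\kappa/\dr$. By \eqref{eq:logder}, the right side of \eqref{eq:Kpos} now equals $F'(z)/r$. Identifying coefficients, we get
\[
\E\left[X_\omega^{n+1}\right]=r\,\frac{\Psi(-\theta-n)}{\theta+n}\,\E\left[X_\omega^n\right],\qquad n\geq0 .
\]
By \eqref{eq:mpos}, $\E[X_\omega^n]=\E[\I_\Psi^{-\theta}(r/\I_\Psi)^n]/\E[\I_\Psi^{-\theta}]$ for all $n$. Both $X_\omega$ and $r/\I_\Psi$ are bounded, so this identity extends from monomials to continuous functions. Thus, for $\lambda>0$,
\begin{align*}
\E\left[(1+\lambda\I_\Psi)^{-\theta}\right]&=\E\left[\I_\Psi^{-\theta}\right]\E\left[(\lambda+X_\omega/r)^{-\theta}\right]\\
&=\E\left[\I_\Psi^{-\theta}\right]\exp\left(-\theta\int\log(\lambda+t/r)\,\omega(dt)\right).
\end{align*}
The left side tends to $1$ as $\lambda\to0$. Hence $\log t$ is $\omega$-integrable, and the right side equals $\exp(-\theta\int\log(1+\lambda r/t)\,\omega(dt))$. This is \eqref{eq:GGC}.
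\end{proof}

\subsection{The case $\mathbf M^\theta_\pm$}

Write the Wiener--Hopf factorization as $\Psi(z)=-\phi_+(-z)\phi_-(z)$, where the Bernstein functions $\phi_\pm$ have L\'evy measures $\mu_\pm$. Under $\mathbf M^\theta_\pm$ the density $\pi$ can be taken non-increasing. So \cite[Theorem 1.1]{PS12} applies. It states that $\psi(z)=z\phi_+(-z)$ is the exponent of an unkilled process with no negative jumps and with negative mean, and that
\begin{equation}\label{eq:fact}
\I_\Psi\stackrel d=\I_{-\phi_-}\times\I_\psi ,
\end{equation}
with independent factors. The tail of the L\'evy measure of $\psi$ is the density of $\mu_+$. By Proposition \ref{prop:prod}, it suffices to check the hypotheses of Propositions \ref{prop:sub} and \ref{prop:pos} for $\phi_-$ and $\psi$. For $\theta=1$ there is nothing to check.

Let $\theta>1$. Then $q=0$ and $\phi_-(0)=0$. Let $\mathcal U_\pm$ be the measures on $[0,\infty)$ with Laplace transforms $1/\phi_\pm$. Vigon's inverted \'equations amicales \cite{V}, \cite[Theorem 16]{D} state that, for $y>0$,
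\begin{align*}
\mu_+(y,\infty)&=\int\Pi(y+r,\infty)\,\mathcal U_-(dr),\\
\mu_-(y,\infty)&=\int\Pi(-\infty,-y-r)\,\mathcal U_+(dr).
\end{align*}
By the first one, $\mu_+$ has the density $\int\pi(y+r)\,\mathcal U_-(dr)$. Put $f(x)=\pi(\log(1+x))$. At $y=\log(1+x)$ this density equals
\[
\int f\left(e^r-1+e^rx\right)\mathcal U_-(dr),
\]
which is a $\theta$-monotone function of $x$. So $\psi$ satisfies $\mathbf M^\theta_+$. By the second one, the image of $\mu_-$ under $y\mapsto1-e^{-y}$ has the tail
\[
\int\overline\nu_-\left(1-e^{-r}+e^{-r}x\right)\mathcal U_+(dr),\qquad x>0,
\]
both sides being zero for $x\geq1$. This function is also $\theta$-monotone. Together with Proposition \ref{prop:pos}, this proves part (1) of Theorem \ref{thm:main}.

\subsection{The converse}\label{sec:conv}

Let $U$ be the L\'evy process, with L\'evy measure $\nu$, whose stochastic exponential is $e^{\xi_t}\Id{t<\e_q}$. This exponential has the generator
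\begin{multline*}
\A f(x)=b'xf'(x)+\frac{\sigma^2}2x^2f''(x)\\
+\int\left(f(x+xs)-f(x)-sxf'(x)\Id{|s|<1/2}\right)\nu(ds)
\end{multline*}
for some real $b'$. For $u\in\R$ let $f_u(x)=(1-iu(x-1))^{-\theta}$. The functions $f_u$, $f_u'$, $xf_u'$ and $x^2f_u''$ are bounded on $[0,\infty)$, so $\A f_u$ is bounded and continuous. Since $f_u(1+s)=\E[e^{ius\G_\theta}]$, the function
\[
g(u)=\A f_u(1)
\]
is the characteristic exponent of an infinitely divisible law with L\'evy measure $\widetilde\nu=\int\P(s\G_\theta\in\cdot)\,\nu(ds)$.

\begin{lemma}\label{lem:inv}
If $\widetilde\nu$ has a density $h$ such that $y\mapsto h(\pm y)$ are completely monotone on $(0,\infty)$, then $\overline\nu_\pm$ are $\theta$-monotone. If $y\mapsto yh(\pm y)$ are completely monotone, then condition (a) of Theorem \ref{thm:finite} holds.
\end{lemma}

\begin{proof}
It suffices to consider the positive half-line, where
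\[
h(y)=\frac{y^{\theta-1}}{\Gamma(\theta)}\int_{(0,\infty)}s^{-\theta}e^{-y/s}\,\nu(ds).
\]
By uniqueness of Laplace transforms, $h$ determines $\nu$ on $(0,\infty)$. The measure $\P(c\B\in ds)$ is mapped to $c^{-1}e^{-y/c}$. The substitution $s\mapsto1/s$ shows that $(1-s/c)^{\theta-1}s^{-1}\Id{s<c}\,ds$ is mapped to $y^{-1}e^{-y/c}$. By Bernstein's theorem and the integrability of $h$ at infinity, $h$ is a mixture over $c\in(0,\infty)$ of the former functions in the first case and of the latter in the second. So $\nu$ is the corresponding mixture.
\end{proof}

The two classes of infinitely divisible laws appearing in the lemma are the Goldie--Steutel--Bondesson class and Thorin's class on $\R$. Both are closed under weak convergence \cite{BMS}.

We now prove part (2). Let $V$ solve $dV_t=(1-aV_t)\,dt+V_{t-}\,dU_t$. By time reversal, $V_t$ started from $v$ has the law of
\[
\int_0^{t\wedge\e_q}e^{\xi_s-as}\,ds+v\,e^{\xi_t-at}\Id{t<\e_q}.
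\]
Hence the law of $\I_{\Psi^{(a)}}$ is stationary for $V$. Put $X_a=a\I_{\Psi^{(a)}}$. Dynkin's formula for $f_u(aV_t)$ in the stationary regime gives
\begin{equation}\label{eq:stat}
a\,\E\left[(X_a-1)f_u'(X_a)\right]=\E\left[\A f_u(X_a)\right].
\end{equation}
Suppose that $X_a\in\D_\theta$, and let $\tau_a$ be the base of $X_a-1$. By \eqref{eq:MK},
\[
\E[f_u(X_a)]=\exp\left(-\int\log(1-iut)\,\tau_a(dt)\right).
\]
Applying $u\,\partial_u$ to the left side produces $\E[(X_a-1)f_u'(X_a)]$. So \eqref{eq:stat} becomes
\begin{equation}\label{eq:cp}
a\int\left(\frac1{1-iut}-1\right)\tau_a(dt)=\frac{\E[\A f_u(X_a)]}{\E[f_u(X_a)]}.
\end{equation}
Since $\sup_{t<\e_q}\xi_t<\infty$, dominated convergence shows that $X_a=\int_0^{a\e_q}e^{\xi_{s/a}-s}ds$ tends to $1$ almost surely as $a\to\infty$. The right side of \eqref{eq:cp} therefore tends to $g(u)$. The left side is the exponent of a compound Poisson law whose jumps are a mixture of positive and negative exponential variables. Hence $e^g$ belongs to the Goldie--Steutel--Bondesson class, and Lemma \ref{lem:inv} completes the proof of Theorem \ref{thm:main}. \qed

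\section{Proof of the remaining results and some examples}\label{sec:cor}

\subsection{Proof of Corollary \ref{cor:main}}

We say that a function changes sign $j$ times if $j+1$ is the largest number of ordered points at which it takes non-zero values of alternating signs. The next lemma extends a classical property of B-splines \cite{CS}, which are the densities of Dirichlet means whose base has integer weights. Counting sign changes through the argument of a transform is also the principle of \cite{K}.

\begin{lemma}\label{lem:sign}
Let $n\geq1$ and $X\in\D_{n+1}$. Then $X$ is unimodal. If $j\leq n$ and $X$ has a density $m$ of class $C^j$ on an open interval, then $m^{(j)}$ changes sign at most $j$ times on that interval.
\end{lemma}

\begin{proof}
For $y>0$ let $p_y(x)=-\pi^{-1}\Im\E[(x+iy-X)^{-1}]$. This is the density of $X$ plus $y$ times an independent Cauchy variable. With $\theta=n+1$ we have
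\[
p_y^{(n)}(x)=\frac{(-1)^{n+1}n!}{\pi}\,\Im S_X(x+iy).
\]
By \eqref{eq:MK}, a continuous argument of $S_X(x+iy)$ is $-\int\arg(x+iy-t)\,\tau(dt)$. As $x$ runs through $\R$, it increases strictly from $-(n+1)\pi$ to $0$. Hence $p_y^{(n)}$ has exactly $n$ zeros.

All derivatives of $p_y$ vanish at $\pm\infty$. By Rolle's theorem each differentiation adds at least one zero, so $p_y^{(j)}$ has at most $j$ zeros for $j\leq n$. Let $y\to0$. Unimodality passes to weak limits. On an interval where $m$ is $C^j$ we have $p_y^{(j)}\to m^{(j)}$ pointwise, and the bound on sign changes passes to this limit.
\end{proof}

\emph{Item (i).} Unimodality and the upper bound follow from Theorem \ref{thm:main} and Lemma \ref{lem:sign}. For the lower bound, note that \eqref{eq:mon} gives $\overline\nu_-(x)=O((1-x)^n)$ as $x\uparrow1$. Hence $\E[e^{-u\xi_1}]<\infty$ for $0\leq u<n$. By \cite[Theorem 2.4 (1)]{PS18}, this implies that $\E[\I_\Psi^{-u}]<\infty$ for $0\leq u<n+1$. In particular, the distribution function $M$ of $\I_\Psi$ is $o(x^n)$ at $0$.

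Let $j<n$. Since $m_\Psi^{(j+1)}$ changes sign finitely often, $m_\Psi^{(j)}$ has limits in $[-\infty,\infty]$ at $0$ and at $\infty$. The forward difference of $M$ of order $j+1$ and step $h$ at $x$ equals $h^{j+1}m_\Psi^{(j)}(x')$ for some $x'\in(x,x+(j+1)h)$. Taking $h=x\to0$, and then $h=1$ and $x\to\infty$, we see that both limits are zero. By the mean value theorem, $m^{(j+1)}_\Psi$ changes sign at least once more than $m^{(j)}_\Psi$. The lower bound follows by induction.

\emph{Item (ii).} Write the L\'evy density at $\pm y$, $y>0$, as $\int e^{-sy}\lambda_\pm(ds)$. The moment assumption means that $\lambda_-$ is carried by $[n,\infty)$. We have
\[
\pi(\log(1+x))=\int(1+x)^{-s}\lambda_+(ds),\qquad \overline\nu_-(x)=\int(1-x)_+^s\,s^{-1}\lambda_-(ds).
\]
The first function is completely monotone. The second is $(n+1)$-monotone, because $(1-x)_+^s$ is $(s+1)$-monotone. So $\mathbf M^{n+1}_\pm$ holds.

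\emph{Item (iii).} Under the stated condition, $\mathbf M^\theta_+$ holds for every $\theta$ and every $a\geq0$. Thus $\theta^{-1}\G_\theta\I_{\Psi^{(a)}}$ is a GGC, and so is its weak limit $\I_{\Psi^{(a)}}$ as $\theta\to\infty$. Bell shape follows from (i).

Conversely, products of independent GGC are GGC \cite{B15}. So a GGC belongs to every $\D_\theta$. By Theorem \ref{thm:main} (2), both tails $\overline\nu_\pm$ are then completely monotone. The function $\overline\nu_-$ is therefore analytic, and it vanishes on $[1,\infty)$. Hence it is zero.

\emph{Item (iv).} This follows from (i) and the elementary identity
\[
\frac{d^n}{dx^n}\left(x^{n-1}m_\Psi(1/x)\right)=(-1)^nx^{-n-1}m_\Psi^{(n)}(1/x).\qquad\qed
\]

\subsection{Proof of Proposition \ref{prop:sharp}}

For $1\leq j\leq n-1$ choose $j-1<b_j<b_j+\epsilon_j<j$. For $1\leq l\leq n$ put
\[
\Psi_l(z)=z(z-1)\prod_{j=l}^{n-1}\frac{z+b_j+\epsilon_j}{z+b_j}.
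\]
We have $\Psi_l(0)=0$ and $\Psi_l'(0)<0$, and all the residues of $\Psi_l$ are positive. So $\Psi_l$ is the exponent of a Brownian motion with drift and hyperexponential negative jumps, and this process drifts to $-\infty$. Here $\phi_+(u)=1+u$.

By \eqref{eq:fact}, \eqref{eq:msub} and \eqref{eq:mpos}, $\I_{\Psi_l}$ is the product of $1/\G_1$ and of independent beta variables with parameters $(b_j+1,\epsilon_j)$. Let $m_l$ be its density. Mellin inversion gives
\[
x^nm_l^{(n)}(x)=\frac{(-1)^n}{2\pi i}\int_{1-i\infty}^{1+i\infty}z(z+1)\cdots(z+n-1)\,\mathcal M_l(z)\,x^{-z}\,dz,
\]
where
\[
\mathcal M_l(z)=\Gamma(2-z)\prod_{j=l}^{n-1}\frac{\Gamma(z+b_j)\,\Gamma(1+b_j+\epsilon_j)}{\Gamma(1+b_j)\,\Gamma(z+b_j+\epsilon_j)} .
\]
The function $\mathcal M_l$ decays exponentially on vertical lines. This has two consequences for $l<n$. First, $m_l^{(n)}\to m_{l+1}^{(n)}$ pointwise as $\epsilon_l\to0$. Second, we may move the contour across $-b_l$, which is the first pole on its left and has a positive residue. This gives, for some $C>0$,
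\[
m_l^{(n)}(x)\sim C\,b_l(b_l-1)\cdots(b_l-n+1)\,x^{b_l-n},\qquad x\to0 .
\]
So $m_l^{(n)}$ has the sign $(-1)^{n-l}$ near $0$.

For $l=n$ we have $m_n(x)=x^{-2}e^{-1/x}$. Its $n$-th derivative is positive near $0$ and changes sign at least $n$ times. Now choose $\epsilon_{n-1},\ldots,\epsilon_1$ in this order. If $\epsilon_l$ is small enough, then $m_l^{(n)}$ keeps the alternations already found for $m_{l+1}^{(n)}$, and it has one more near $0$. Thus $m_l^{(n)}$ changes sign at least $2n-l$ times. The first claim is the case $l=1$. The second is the case $l=n-1$, with $b_{n-1}>u$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}

Let $\mathcal C$ be the set of exponents of unkilled L\'evy processes such that $e^{\xi_t}\in\D_\theta$ for all $t$. By Proposition \ref{prop:prod} and Lemma \ref{lem:char}, $\mathcal C$ is a convex cone which is closed under pointwise convergence to an exponent. It contains $\pm z$.

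Let $c\geq-1$, and let $B_N$ be a beta variable with parameters $(t/N,\theta-t/N)$, where $N$ is large. Then $1+cB_N\in\D_\theta$, with a base carried by $\{1,1+c\}$. For $z\in i\R$, dominated convergence gives
\[
N\left(\E\left[(1+cB_N)^z\right]-1\right)\longrightarrow t\int_0^1\left((1+cx)^z-1\right)(1-x)^{\theta-1}\frac{dx}x=:t\chi_c(z).
\]
Taking the product of $N$ independent copies, we see that $\chi_c\in\mathcal C$. As $c\to0$,
\[
\chi_c(z)=\frac{cz}\theta+\frac{c^2z(z-1)}{2\theta(\theta+1)}+O(|c|^3),
\]
and it follows that $z^2\in\mathcal C$.

Assume (a). Let $\rho$ be the measure on $[-1,\infty)\setminus\{0\}$ obtained from the representations \eqref{eq:mon} of $k_+$ and $k_-$, the latter being reflected. Since $\nu$ is a L\'evy measure, $\rho$ integrates $\log(1+c^2)$, and
\[
\Psi(z)=b''z+\frac{\sigma^2}2z^2+\int\left(\chi_c(z)-\frac{cz}\theta\Id{|c|<1/2}\right)\rho(dc)
\]
for some real $b''$. Approximating $\rho$ by finitely supported measures shows that $\Psi\in\mathcal C$. Next, for $0\leq t_1<\cdots<t_N$ and $a_j\geq0$,
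\[
\sum_ja_je^{\xi_{t_j}}=e^{\xi_{t_1}}\left(a_1+e^{\xi_{t_2}-\xi_{t_1}}\left(a_2+\cdots\right)\right).
\]
This belongs to $\D_\theta$, by independence of the increments and Proposition \ref{prop:prod}. The paths are right-continuous and locally bounded, so $\int e^{\xi_s}\eta(ds)$ is an almost sure limit of such sums. This proves (b).

Assume (b), and take $\eta=\delta_{1/N}$. Then $e^{\xi_{1/N}}-1\in\D_\theta$; let $\tau_N$ be its base. In the notation of Section \ref{sec:conv},
\[
e^{g(u)}=\lim_{N\to\infty}\left(\E\left[f_u\left(e^{\xi_{1/N}}\right)\right]\right)^N=\lim_{N\to\infty}\exp\left(-N\int\log(1-iut)\,\tau_N(dt)\right).
\]
The functions on the right are characteristic functions of laws in Thorin's class. So $e^g$ belongs to this class, and (a) follows from Lemma \ref{lem:inv}. The final assertion of the theorem is Lemma \ref{lem:sign}. \qed

\subsection{Some examples}

Suppose that $\xi$ is unkilled and that its L\'evy density at $\pm y$, $y>0$, is $y^{-1}\int e^{-sy}\lambda_\pm(ds)$. This covers the variance gamma, CGMY, normal inverse Gaussian and Meixner processes. A change of variables gives
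\[
k_+(x)=\int\!\!\int_0^1(1+x)^{-s-r}\,dr\,\lambda_+(ds),\qquad k_-(x)=\int\!\!\int_0^1(1-x)_+^{s-r}\,dr\,\lambda_-(ds).
\]
So condition (a) of Theorem \ref{thm:finite} holds as soon as $\lambda_-$ is carried by $[\theta,\infty)$.

Consider for instance a CGMY process with $0\leq Y<2$, whose L\'evy density on the negative half-line is $Ce^{-G|y|}|y|^{-1-Y}$. If $G\geq2$, then the Asian functional $\int_0^te^{\xi_s}ds$ is unimodal for every $t$, whatever the other parameters and the drift. If $G\geq n$ and the process drifts to $-\infty$, then the $n$-th derivative of the density of $\int_0^\infty e^{\xi_s}ds$ changes sign exactly $n$ times. With $G\geq2$, this density therefore has one mode and exactly two changes of convexity.

Finally, let $Z$ be a strictly $\alpha$-stable process such that $-Z$ is not a subordinator, and let $T_1$ be its first passage time above $1$. By Lamperti's representation, $T_1$ is the exponential functional of a possibly killed L\'evy process \cite{KP}. The L\'evy density of this process on $(0,\infty)$ is a multiple of $e^{y/\alpha}(e^{y/\alpha}-1)^{-1-\alpha}$, which is non-increasing. Thus $\mathbf M^1_\pm$ holds. For all values of the index and of the positivity parameter, $T_1$ is the Markov--Krein transform of a probability measure, and $\G_1T_1$ is a generalized gamma convolution.

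\end{document}
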